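\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\motion}{motion}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of Babai's conjecture on the motion of distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kivva proved Babai's conjecture that distance-regular graphs of fixed diameter $d\geq 3$ have linear motion, apart from the Johnson, Hamming and crown graphs. We give a short, self-contained proof. It uses no classification theorem, does not separate primitive from imprimitive graphs, and shows that, outside these families, a non-identity automorphism moves more than $n/(2d^3)$ of the $n$ vertices.
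\end{abstract}

\section{Introduction}

In this paper we characterize Johnson and Hamming graphs by comparing the diameter with the number of lines through a vertex. From this we derive Babai's conjecture on the automorphism groups of distance-regular graphs.

\subsection{Recognizing Johnson and Hamming graphs}

In a geometric distance-regular graph with smallest eigenvalue $-m$, the edges are partitioned into cliques, called lines, with $m$ lines through each vertex (see Sec.~\ref{sec:geom}). Kivva~\cite{Kivva} singled out Johnson and Hamming graphs among these by their second largest eigenvalue. We use the following criterion instead.

\begin{theorem}\label{thm:char}
Let $X$ be a geometric distance-regular graph of degree $k$ and diameter $d\geq 3$, with smallest eigenvalue $-m$. Suppose that $\mu\geq 2$ and $k\geq m^2c_3$. Then $d\leq m$. If $d=m$, then $X$ is the Hamming graph $H(d,q)$ or the Johnson graph $J(q+d-1,d)$, where $q=1+k/d$.
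\end{theorem}

For graphs with connected neighborhoods, the bound $d\leq m$ and its equality case are due to Bang~\cite{Bang}, with no assumption on $k$; see also Lv and Koolen~\cite{LK}. Our argument covers both families at once and constructs the isomorphism directly.

\subsection{Motion of distance-regular graphs}

The \emph{motion} of a graph is the least number of vertices moved by a non-identity automorphism ($\infty$ if there is none). Babai~\cite{Babai-srg} showed that strongly regular graphs have linear motion, with explicit exceptions, and conjectured an analog for primitive distance-regular graphs of any fixed diameter. Kivva~\cite{Kivva,Kivva-gap} proved the conjecture and removed the primitivity assumption. We reprove his theorem with an explicit constant.

\begin{theorem}\label{thm:main}
Let $X$ be a distance-regular graph of diameter $d\geq 3$ on $n$ vertices. Then
\[\motion(X)>\frac{n}{2d^3},\]
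or $X$ is a Johnson graph, a Hamming graph or a crown graph.
\end{theorem}

A \emph{crown graph} is $K_{v,v}$ with a perfect matching removed. This family is called ``cocktail-party graphs'' in the 2019 version of~\cite{Kivva}.

Kivva's bound is $\gamma_dn$ for some $\gamma_d>0$. His proof uses a spectral gap estimate, the classification of graphs with smallest eigenvalue near $-2$, Terwilliger's inequalities, earlier characterizations of Johnson and Hamming graphs, the Feit--Higman theorem, and a separate analysis of imprimitive graphs. Pyber and Skresanov~\cite{PS} greatly simplified the reduction to geometric graphs and obtained the bound $Cn/d^6$. For the geometric case they rely on Kivva's results.

\subsection{About the proof}

Suppose that an automorphism moves few vertices. By edge expansion, some moved vertex has about $k/d$ fixed neighbors or more, and this forces $X$ to be geometric. This opening is due to Pyber and Skresanov~\cite{PS}, who reach $m\leq 5d$. Our main observation is that the same argument, run without losing constant factors, gives $m\leq d$. If $\mu\geq 2$, this puts $X$ in the equality case of Theorem~\ref{thm:char}. If $\mu=1$, a second use of expansion gives a contradiction, in place of Kivva's passage to the dual graph.

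The lemmas of Section~\ref{sec:prelim} are known in essence. We include their proofs, so that Sections~\ref{sec:prelim}--\ref{sec:babai} depend only on the textbook facts in Sec.~\ref{sec:drg} and on K\"onig's matching theorem. Three further ideas have precedents. Parallel lines are a standard tool in this area (see Metsch~\cite{Metsch}). Matchings between the neighborhoods of two vertices are used to bound the diameter by Chen and Liu~\cite{CL}. Taking sets of vertices as coordinates goes back to Djokovi\'c~\cite{Djokovic}.

Kivva's two spectral characterizations are not needed for Theorem~\ref{thm:main}. We give short proofs of them in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distance-regular graphs}\label{sec:drg}

Throughout, $X$ is a distance-regular graph of degree $k$ and diameter $d\geq 2$ on $n$ vertices, with adjacency matrix $A$. We write $N(x)$ for the set of neighbors of $x$. If $\dist(x,z)=i$, then $x$ has $c_i$ neighbors nearer to $z$ and $b_i$ neighbors farther from $z$. Adjacent vertices have $\lambda=k-1-b_1$ common neighbors, and vertices at distance $2$ have $\mu=c_2$. There are $k_i$ vertices at distance $i$ from each vertex, and
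\[\rho=\frac1n\sum_{i=0}^d ik_i\leq d\]
is the average distance.

We use the following standard facts \cite[Sec.~4.1]{BCN}. The $c_i$ are non-decreasing, $k_ib_i=k_{i+1}c_{i+1}$, and $c_i\leq b_j$ if $i+j\leq d$. In particular, $k_2\geq k$ if $d\geq 3$. The $(x,y)$ entry of a polynomial in $A$ depends only on $\dist(x,y)$. The number $p^s_{i,j}$ of vertices at distance $i$ from $x$ and $j$ from $y$ depends only on $i$, $j$ and $s=\dist(x,y)$. Counting the first one or two steps of geodesics gives
\begin{equation}\label{eq:p}
p^1_{i,i-1}=\frac{k_ic_i}{k},\qquad p^2_{i,i-2}=\frac{k_ic_ic_{i-1}}{kb_1}.
\end{equation}

The \emph{Hamming graph} $H(m,q)$ consists of the words of length $m$ over $q$ letters, adjacent if they differ in one position. The \emph{Johnson graph} $J(s,m)$ consists of the $m$-subsets of an $s$-set, adjacent if they share $m-1$ elements.

The next lemma is the Babai--Szegedy argument~\cite{BS}, as adapted in~\cite{PS}.

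\begin{lemma}\label{lem:expansion}
Every non-empty set $S$ of vertices contains a vertex with at least $(1-|S|/n)k/\rho$ neighbors outside $S$.
\end{lemma}
\begin{proof}
Choose vertices $x,z$ uniformly and independently, and then a uniformly random geodesic from $x$ to $z$. All geodesics of length $j$ are equally likely, because each pair at distance $j$ is joined by $c_1\cdots c_j$ of them. A geodesic of length $i$ can be prolonged at a given end in $b_i$ ways. So each directed edge occurs at any given position in exactly $b_1\cdots b_{j-1}$ geodesics of length $j$. Hence all $nk$ directed edges are traversed with the same probability, which must be $\rho/(nk)$.

Let $e$ be the number of directed edges leaving $S$. One of them is traversed whenever $x\in S$ and $z\notin S$. Thus $e\rho/(nk)\geq |S|(n-|S|)/n^2$, which is the required bound on $e/|S|$.
\end{proof}

\subsection{Geometric distance-regular graphs}\label{sec:geom}

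\begin{definition}
Let $-m$ be the smallest eigenvalue of $X$. We call $X$ \emph{geometric} if its edges are partitioned into cliques, called \emph{lines}, so that every vertex is on exactly $m$ lines.
\end{definition}

By Lemma~\ref{lem:param}(a), this is the usual definition in terms of Delsarte cliques. Since $X$ is not complete, $m\geq 2$. We write $xy$ for the line through adjacent vertices $x,y$, and $\cL(x)$ for the set of lines through $x$. The set of lines leading from $x$ towards $z$ is
\[T(x,z)=\{L\in\cL(x)\mid \dist(z,L)<\dist(z,x)\}.\]

\begin{lemma}[see \cite{Godsil,BHK,KB}]\label{lem:param}
Let $X$ be geometric.
\begin{enumerate}
\item[(a)] Every line has $q=1+k/m$ vertices.
\item[(b)] If a vertex $z$ is at distance $i$ from a line $L$, then $i<d$. The number $\psi_i$ of vertices of $L$ at distance $i$ from $z$ depends only on $i$, and $\psi_i<q$.
\item[(c)] If $\dist(x,z)=i\geq 1$, then $T(x,z)$ has $\tau_i=c_i/\psi_{i-1}$ elements. Moreover, $\tau_d=m$, and $\tau_i<m$ for $i<d$.
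\item[(d)] $\psi_1\leq\tau_2$. In particular, $\mu=\tau_2\psi_1\geq 2$ implies $\tau_2\geq 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the vertex--line incidence matrix, so that $PP^T=A+mI$. The orthogonal projection $E\neq 0$ onto $\ker(A+mI)$ is a polynomial in $A$. So $E_{yz}=e_{\dist(y,z)}$ for some numbers $e_i$ with $e_0>0$. Since $P^TE=0$, a line $L$ with exactly $\psi$ vertices at distance $i=\dist(z,L)$ from $z$ satisfies
\[\psi e_i+(|L|-\psi)e_{i+1}=0,\]
where the second term is absent if $\psi=|L|$. The case $i=0$ shows that all lines have the same size, and (a) follows. If $e_i\neq 0$, the equation forces $\psi<q$, $i<d$ and $e_{i+1}\neq 0$, and it determines $\psi$. Every $i<d$ occurs as some $\dist(z,L)$, so (b) follows by induction.

Each line of $T(x,z)$ contains $\psi_{i-1}$ of the $c_i$ neighbors of $x$ nearer to $z$. If $i=d$, then $T(x,z)=\cL(x)$ by (b). If $i<d$, a line joining $x$ to a vertex farther from $z$ is not in $T(x,z)$. This proves (c).

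For (d), let $\dist(x,L)=1$ and let $z\in L$ be non-adjacent to $x$. The $\psi_1$ neighbors of $x$ on $L$ lie on distinct lines of $T(x,z)$.
\end{proof}

Suppose that a vertex $v$ has pairwise non-adjacent neighbors $y_1,\dots,y_r$. The subsets $\{y_j\}\cup(N(y_j)\cap N(v))$ of $N(v)$ have size $\lambda+1$, and any two share at most $\mu-1$ vertices. Hence
\begin{equation}\label{eq:claw}
k\geq r(\lambda+1)-\binom r2(\mu-1).
\end{equation}
The following is the claw argument of Bose and Laskar~\cite{BL}; compare \cite{Metsch} and \cite[Props.~9.8, 9.9]{DKT}.

\begin{lemma}\label{lem:geometric}
Let $m$ be the largest number of pairwise non-adjacent neighbors of a vertex of $X$. If $\lambda\geq m^2\mu$, then $X$ is geometric with smallest eigenvalue $-m$.
\end{lemma}
\begin{proof}
Note that $m\geq 2$. By~\eqref{eq:claw}, $k>(m-1)(\lambda+1)$. A maximal independent set of size $r$ in a neighborhood $N(v)$ gives $k\leq r(\lambda+1)$. So every such set has exactly $m$ elements, and $k\leq m(\lambda+1)$.

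Given $y\in N(v)$, extend it to an independent set $y,y_2,\dots,y_m$ in $N(v)$. The common neighbors of $v$ and $y$ that are adjacent to none of $y_2,\dots,y_m$ form a clique, by the maximality of $m$. So every edge lies in a clique of size at least
\[h=\lambda+2-(m-1)(\mu-1)>m.\]
Call the maximal cliques of size at least $h$ lines. Two distinct lines containing a common edge would have union of size at most $\lambda+2$ and intersection of size at most $\mu$. This is impossible, as $2h>\lambda+2+\mu$. So the lines partition the edges.

Every vertex is on at least $m$ lines, since it has $m$ pairwise non-adjacent neighbors. It is on at most $m$ lines, since $(m+1)(h-1)>m(\lambda+1)\geq k$. As $h>m$, there are fewer lines than vertices. Hence the positive semidefinite matrix $A+mI=PP^T$, where $P$ is the incidence matrix, is singular.
\end{proof}

\section{Characterization of Johnson and Hamming graphs}\label{sec:char}

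In this section $X$ is geometric, and we prove Theorem~\ref{thm:char}. In a Johnson or Hamming graph, each line through a vertex changes one of its coordinates. We recover the coordinates by matching up the lines through adjacent vertices.

\subsection{Coordinates}

\begin{definition}
A \emph{transport} on $X$ is a family of bijections
\[\pi_{xy}\colon\cL(x)\setminus\{xy\}\to\cL(y)\setminus\{xy\},\]
one for each ordered pair of adjacent vertices, such that for all $L\in\cL(x)\setminus\{xy\}$ and all vertices $z$,
\begin{equation}\label{eq:transport}
L\in T(x,z)\iff\pi_{xy}(L)\in T(y,z).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:coordinates}
If $X$ has a transport, then $m=d$. Moreover, $X$ is $H(d,q)$ if $\psi_1=1$, and $J(q+d-1,d)$ otherwise.
\end{proposition}
\begin{proof}
If $y$ is a neighbor of $x$ farther from $z$, then $xy\in T(y,z)\setminus T(x,z)$. So~\eqref{eq:transport} gives $\tau_i=i$ by induction. In particular, $m=d$ and $\psi_1\leq 2$.

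For $L\in\cL(x)$ define
\[W(x,L)=\{z\mid L\notin T(x,z)\},\qquad \varphi(x)=\{W(x,L)\mid L\in\cL(x)\}.\]
The set $W(x,L)$ contains $x$ and meets $N(x)$ in $N(x)\setminus L$, so $|\varphi(x)|=m$. We claim that
\[W(x,L)\in\varphi(z)\iff L\notin T(x,z).\]
The forward implication holds because every member of $\varphi(z)$ contains $z$. For the converse, let $L\notin T(x,z)$ and use induction on $\dist(x,z)$, the case $x=z$ being trivial. Take a neighbor $y$ of $x$ nearer to $z$. Then $L\neq xy$, and~\eqref{eq:transport} gives $W(x,L)=W(y,\pi_{xy}(L))$ and $\pi_{xy}(L)\notin T(y,z)$. By induction this set is in $\varphi(z)$.

The claim shows that $|\varphi(x)\setminus\varphi(z)|=\dist(x,z)$. We may therefore identify each vertex $x$ with the $m$-set $\varphi(x)$. Fix $x=\{a_1,\dots,a_m\}$, where $a_j=W(x,L_j)$. By the claim, the other vertices of $L_j$ are obtained from $x$ by replacing $a_j$ with an element of some set $B_j$, where $|B_j|=q-1$ and $B_j\cap x=\emptyset$. Two such vertices on different lines are adjacent exactly when their new elements coincide. So the $B_j$ are pairwise disjoint if $\psi_1=1$, and all equal if $\psi_1=2$.

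Let $\psi_1=1$. Every vertex $z$ meets each of the $m$ disjoint $q$-sets $\{a_j\}\cup B_j$. Indeed, if $a_j\notin z$, then some vertex of $L_j$ is nearer to $z$ than $x$ is, and its new element lies in $z$. So $X$ is a subgraph of $H(m,q)$.

Let $\psi_1=2$. Then the union of the vertices of $L_j$ is the same $(q+m-1)$-set for all $j$. Since $x$ was arbitrary and $X$ is connected, all lines have the same union. So $X$ is a subgraph of $J(q+m-1,m)$.

In both cases the ambient graph is connected and has the same degree $m(q-1)$ as $X$, so it equals $X$.
\end{proof}

\subsection{Matching the lines}

For the rest of this section assume that $d\geq 3$, $\mu\geq 2$ and $k\geq m^2c_3$. Call two lines \emph{close} if every vertex of each is at distance at most $1$ from the other. Lines that meet are close.

\begin{lemma}\label{lem:close}
If lines $L$ and $M$ are not close, then at most $\psi_2$ vertices of $L$ have a neighbor on $M$.
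\end{lemma}
\begin{proof}
The lines are disjoint, so each vertex of one has $0$ or $\psi_1$ neighbors on the other. Counting the edges between them shows that both lines contain the same number $r$ of vertices with a neighbor on the other line. As they are not close, some $z\in L$ has no neighbor on $M$. It is at distance $2$ from each of the $r$ vertices of $M$ just counted. So $r\leq\psi_2$.
\end{proof}

\begin{lemma}\label{lem:matching}
Let $x,y$ be adjacent and $\ell=xy$. Each line in $\cL(x)\setminus\{\ell\}$ is close to exactly $\tau_2-1$ lines in $\cL(y)\setminus\{\ell\}$. There is a bijection $\pi_{xy}$ between these sets that sends each line to a line close to it, and
\begin{equation}\label{eq:inclusion}
T(y,z)\supseteq\{\ell\}\cup\pi_{xy}(T(x,z))\qquad\text{whenever }\dist(y,z)=\dist(x,z)+1.
\end{equation}
Consequently, $1=\tau_1<\tau_2<\dots<\tau_d=m$.
\end{lemma}
\begin{proof}
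Let $L\in\cL(x)\setminus\{\ell\}$. By Lemma~\ref{lem:close}, at most $\psi_1+(m-1)\psi_2\leq mc_3<q$ vertices of $L$ are adjacent to $y$ or have a neighbor on a line through $y$ that is not close to $L$. Let $v$ be any other vertex of $L$. Then $\dist(y,v)=2$, and $T(y,v)$ consists precisely of the lines through $y$ that are close to $L$. There are $\tau_2$ of them, including $\ell$.

The same holds with $x$ and $y$ exchanged. So closeness defines a regular bipartite graph of degree $\tau_2-1\geq 1$ between the two sets of lines. By K\"onig's theorem it has a perfect matching $\pi_{xy}$.

Let $\dist(x,z)=i$ and $\dist(y,z)=i+1$. Then $\ell\in T(y,z)\setminus T(x,z)$. A line $L\in T(x,z)$ is at distance $i-1$ from $z$, so the close line $\pi_{xy}(L)$ is at distance at most $i$ from $z$. This proves~\eqref{eq:inclusion}, and hence $\tau_{i+1}>\tau_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
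Lemma~\ref{lem:matching} gives $d\leq m$. Suppose $d=m$. By Proposition~\ref{prop:coordinates}, it suffices to show that the maps $\pi_{xy}$ form a transport.

We now have $\tau_i=i$ for all $i$, so $\psi_1\leq 2$ and equality holds in~\eqref{eq:inclusion}. Also, $\pi_{xy}(L)$ is the only line through $y$, other than $xy$, that is close to $L$. Hence $\pi_{yx}=\pi_{xy}^{-1}$, and~\eqref{eq:transport} holds whenever $\dist(x,z)\neq\dist(y,z)$. In particular,
\begin{equation}\label{eq:two}
T(y,v)=\{xy,\ \pi_{xy}(xv)\}\qquad\text{if } v,y\in N(x)\text{ and }\dist(v,y)=2.
\end{equation}

Next we show that for distinct vertices $x,y,w$ of a line $\ell$,
\begin{equation}\label{eq:compose}
\pi_{yw}\circ\pi_{xy}=\pi_{xw}.
\end{equation}
Let $L\in\cL(x)\setminus\{\ell\}$, $M=\pi_{xy}(L)$ and $M'=\pi_{xw}(L)$. It is enough to find $y'\in M$ and $w'\in M'$ on a common line with $\dist(y',w)=2$. Indeed, then $M'\in T(w,y')$, and $T(w,y')=\{\ell,\pi_{yw}(M)\}$ by~\eqref{eq:two}.

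If $\psi_1=2$, let $y'$ and $w'$ be the neighbors of $y$ and $w$ on $L\setminus\{x\}$. The lines $yy'$ and $ww'$ meet $L$, so they are $M$ and $M'$. The only neighbors of $y'$ on $\ell$ are $x$ and $y$, so $\dist(y',w)=2$.

If $\psi_1=1$, take $v\in L\setminus\{x\}$. It is at distance $2$ from $y$ and from $w$. Let $y'$ and $w'$ be its neighbors on $M$ and $M'$. The line $vy'$ belongs to $T(v,y)$, and it is not $L$, because $x$ is the only neighbor of $y$ on $L$. So $vy'=\pi_{xv}(\ell)$ by~\eqref{eq:two}, and likewise $vw'=\pi_{xv}(\ell)$. The only neighbor of $y'$ on $\ell$ is $y$, so $\dist(y',w)=2$. This proves~\eqref{eq:compose}.

Finally, let $x,y$ be adjacent with $\dist(x,z)=\dist(y,z)$. By Lemma~\ref{lem:param}(b), the line $xy$ contains a vertex $w$ at a different distance from $z$. Then~\eqref{eq:transport} holds at $z$ for $\pi_{xw}$ and $\pi_{wy}$, and hence for their composition $\pi_{xy}$.
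\end{proof}

\section{Proof of Babai's conjecture}\label{sec:babai}

\subsection{The case $\mu=1$}

\begin{proposition}\label{prop:mu1}
If $X$ is geometric and $\mu=1$, then $\motion(X)\geq(1-md/k)n$.
\end{proposition}
\begin{proof}
Here $\psi_1=1$, so the lines are the maximal cliques, and every automorphism permutes them. Let $\sigma\neq 1$ be an automorphism. Call a vertex \emph{anchored} if it is fixed or lies on a line that is fixed as a set.

We claim that a line $L\neq\sigma(L)$ contains at most one anchored vertex. Suppose that it contains two, $x$ and $y$. They are not both fixed, say $\sigma(x)\neq x$. Then $x$ is on a fixed line, so $\sigma(x)$ is a neighbor of $x$ outside $L$. As $\psi_1=1$, we get $\dist(\sigma(x),y)=2$. Since $\sigma(y)$ is adjacent to $\sigma(x)$, we have $\sigma(y)\neq y$, and in the same way $\sigma(y)$ is a neighbor of $y$ outside $L$. Now $x$ and $\sigma(y)$ are two common neighbors of $\sigma(x)$ and $y$, contrary to $\mu=1$.

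Let $U$ be the set of vertices that are not anchored. Some line is moved, since every vertex is the intersection of two lines. So $U\neq\emptyset$ by the claim. A vertex of $U$ lies on $m$ moved lines and so has at most $m$ neighbors outside $U$. Lemma~\ref{lem:expansion} gives $m\geq(1-|U|/n)k/d$, and every vertex of $U$ is moved.
\end{proof}

\subsection{Automorphisms with small support}

The crown graphs enter through the following lemma; see Koolen and Park~\cite{KP} for a sharper result.

\begin{lemma}\label{lem:crown}
Let $d\geq 3$ and $\mu>2k/3$. Then $d=3$, and either $X$ is a crown graph, or its distance-$3$ graph $X'$ is a bipartite distance-regular graph of diameter $3$ whose parameters satisfy $\mu'<k'/3$.
\end{lemma}
\begin{proof}
If $d\geq 4$, then $\mu\leq b_2\leq k-\mu$, which is false. So $d=3$. Since $b_1\geq\mu$, we have $\lambda<k/3$. If $\dist(x,y)=\dist(y,z)=2$, then $x$ and $z$ have at least $2\mu-k>\lambda$ common neighbors. Hence being at distance $0$ or $2$ is an equivalence relation.

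Any two neighbors of a vertex are equivalent. Otherwise they are adjacent, and since $2\lambda<k$, a third neighbor is adjacent to neither, hence equivalent to both. So the ends of every walk of even length are equivalent, and $X$ is bipartite.

Let each side have $v$ vertices. Then $k(k-1)=\mu(v-1)$, and $X'$ is the bipartite complement of $X$, of degree $k'=v-k\geq 1$. If $k'=1$, then $X$ is a crown graph. Let $k'\geq 2$. Any two vertices on the same side have $\mu'=v-2k+\mu$ common neighbors in $X'$, and counting paths of length $2$ gives $k'(k'-1)=\mu'(v-1)$. So $\mu'>0$, and $X'$ is distance-regular of diameter $3$. Finally, $\mu'/k'=1-k/(v-1)<1-\mu/k<1/3$.
\end{proof}

From now on $d\geq 3$ and $\alpha=1/(2d^3)$.

\begin{proposition}\label{prop:small}
Suppose that $X$ is not a crown graph and that an automorphism $\sigma\neq 1$ moves at most $\alpha n$ vertices. Then
\begin{equation}\label{eq:small}
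\lambda\geq(1-\alpha)\frac{k}{\rho}\qquad\text{and}\qquad 2\sum_{i=1}^d k_ic_i\leq\alpha nk.
\end{equation}
\end{proposition}
\begin{proof}
First let $\mu\leq 2k/3$, and let $S$ be the set of moved vertices. By Lemma~\ref{lem:expansion}, some $x\in S$ has at least $(1-\alpha)k/\rho$ fixed neighbors. They are all adjacent to $y=\sigma(x)$ as well, so $\dist(x,y)$ is $1$ or $2$. Following Babai~\cite{Babai-annals}, we use the fact that every vertex at different distances from $x$ and $y$ lies in $S$.

Suppose $\dist(x,y)=2$. Then $r=k/\mu$ satisfies $1\leq r\leq 2d$. The vertices adjacent to just one of $x,y$ give $|S|\geq 2(k-\mu)\geq 2k/3$, so
\[k_0+k_1+k_2\leq 1+k+(k-1)r\leq k(1+r)\leq\tfrac32(1+r)|S|.\]
By~\eqref{eq:p}, we also have $|S|\geq\sum_{i\geq 3}p^2_{i,i-2}\geq r^{-2}\sum_{i\geq 3}k_i$. Together these give
\[n\leq\left(r^2+\tfrac32r+\tfrac32\right)|S|<6d^2|S|\leq n,\]
a contradiction.

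So $x$ and $y$ are adjacent, which proves the first inequality in~\eqref{eq:small}. The second follows from $|S|\geq 2\sum_i p^1_{i,i-1}$ and~\eqref{eq:p}.

If $\mu>2k/3$, then $\sigma$ is also an automorphism of the graph $X'$ of Lemma~\ref{lem:crown}. The case just proved applies to $X'$ and shows that it contains a triangle. This is impossible, as $X'$ is bipartite.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ is not a crown graph and $\motion(X)\leq\alpha n$, so that~\eqref{eq:small} holds. Since $k_2\geq k_1$ and $k_3\geq k_0$, we have $\sum_{i\geq 2}k_i\geq n/2$. Hence~\eqref{eq:small} gives
\[\mu\leq\alpha k,\qquad k\geq 2d^3,\qquad \lambda\geq\frac{1-\alpha}{\alpha d}\,\mu\geq d^2\mu.\]

Suppose that a vertex has $r\leq d+1$ pairwise non-adjacent neighbors. By~\eqref{eq:claw} and~\eqref{eq:small}, $r(1-\alpha)/\rho\leq 1+\binom r2\alpha$. Therefore
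\[r\leq\rho+\alpha\left(r+\rho\binom r2\right)\leq\rho+\alpha(d+1)\left(1+\frac{d^2}{2}\right)<\rho+\frac12.\]
In particular, $r\neq d+1$. So the number $m$ in Lemma~\ref{lem:geometric} satisfies
\[m\leq d\qquad\text{and}\qquad m<\rho+\tfrac12,\]
and $X$ is geometric with smallest eigenvalue $-m$.

If $\mu=1$, Proposition~\ref{prop:mu1} gives $\motion(X)\geq(1-1/(2d))n$, a contradiction. So $\mu\geq 2$. By Lemma~\ref{lem:param}, $2\leq\tau_2<m$, and thus $\rho>5/2$. On the other hand, $\rho\leq 2+(d/n)\sum_{i\geq 3}k_i$, so $\sum_{i\geq 3}k_i>n/(2d)$. Now~\eqref{eq:small} gives $c_3<\alpha dk<k/m^2$.

Theorem~\ref{thm:char} therefore applies and gives $d\leq m$. Hence $d=m$, and $X$ is a Hamming graph or a Johnson graph.
\end{proof}

\section{Outlook}

Babai also conjectured that, for primitive graphs, the constant can be taken independent of the diameter (see \cite{Kivva,PS}). We do not prove this stronger statement. Lemma~\ref{lem:expansion} guarantees only about $k/d$ fixed neighbors, and our argument needs $\mu$ to be much smaller than that. A uniform bound would seem to require a new idea at this step.

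\appendix
\section{Appendix: the spectral characterizations}

Here we prove Theorems~1.2 and~1.4 of~\cite{Kivva} under weaker hypotheses. Nothing above depends on this appendix.

Let $X$ be geometric of diameter $d\geq 2$. Its neighborhood graphs are disjoint unions of $m$ cliques if $\psi_1=1$, and are connected otherwise. Let $\theta$ be the second largest eigenvalue. As in \cite[Sec.~4.4]{BCN}, we use unit vectors $\hat x$, one for each vertex, with $\langle\hat x,\hat y\rangle=u_{\dist(x,y)}$. Here $u_0=1$, $u_1=\theta/k$ and $1+\lambda u_1+b_1u_2=\theta u_1$. Put $\Delta_i=u_i-u_{i+1}$ and $\beta=(\theta+1)/b_1$. Then
\[\Delta_0=1-\theta/k>0,\qquad\Delta_1=\beta\Delta_0.\]

\begin{theorem}\label{thm:hamming}
If $\psi_1=1$, $\mu\geq 2$ and $\theta\geq(1-\varepsilon)b_1$ with $\varepsilon\leq 1/(4md^2)$, then $X$ is $H(d,1+k/d)$.
\end{theorem}

This covers Kivva's range $\varepsilon<1/(6m^4d)$, because geometric graphs with $\mu\geq 2$ have $d<m^2$ \cite[Prop.~4.3]{KB}. His assumption on $b_t$ and $c_t$ is not needed.

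\begin{proof}
Since $\psi_1=1$, the common neighbors of two vertices at distance $2$ are pairwise non-adjacent. So every geodesic $x',x,y$ extends to an induced quadrangle $x',x,y,y'$. The vector $\xi=\hat x-\hat y+\hat y'-\hat x'$ has length $\eta$, where $\eta^2=4\Delta_0(1-\beta)$. Thus $\beta\leq 1$, so $\theta<b_1=k-k/m$ and $\Delta_0>1/m$. As $1-\beta<\varepsilon$, we obtain $d\eta<\Delta_0$.

We have $|\langle\hat z,\xi\rangle|\leq\eta$ for every vertex $z$. Choosing $z$ at distance $i-1$ from $x$ and $i+1$ from $y'$ gives $|\Delta_{i-1}-\Delta_i|\leq\eta$ for $1\leq i<d$. Hence $\Delta_i>\eta$ for all $i<d$. It follows that, for every $z$,
\begin{equation}\label{eq:quadrangle}
\dist(z,x')-\dist(z,x)=\dist(z,y')-\dist(z,y).
\end{equation}
Indeed, this is clear if the four distances are equal or if two of them differ by $2$. Otherwise they take two values $i$ and $i+1$, and the two sides differ by $|\langle\hat z,\xi\rangle|/\Delta_i<1$.

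Fix an edge and let $\ell=xy$ be its line. By~\eqref{eq:quadrangle}, $x'$ and $y'$ determine each other, so $x'\mapsto y'$ is a bijection from $N(x)\setminus\ell$ to $N(y)\setminus\ell$. If also $x''\mapsto y''$, then~\eqref{eq:quadrangle} with $z=y''$ gives $\dist(y',y'')\leq\dist(x',x'')$, and symmetry gives equality. So the bijection induces a bijection $\cL(x)\setminus\{\ell\}\to\cL(y)\setminus\{\ell\}$. By~\eqref{eq:quadrangle} these maps form a transport, and Proposition~\ref{prop:coordinates} applies.
\end{proof}

\begin{theorem}\label{thm:johnson}
If $\psi_1\geq 2$, $k\geq m^3$ and $\theta+1\geq\frac45b_1$, then $X$ is $J(d+k/d,d)$.
\end{theorem}

Kivva assumes $\theta+1>(1-\varepsilon^*)b_1$ with $\varepsilon^*\approx 0.0065$, and also $k\geq 29$. Like his proof, ours ends with \cite[Theorem~9.1.3]{BCN}: a connected graph in which every neighborhood is a grid $K_m\,\square\,K_s$, and vertices at distance $2$ have at most $4$ common neighbors, is a Johnson graph or is doubly covered by some $J(2t,t)$. In the latter case $m=s=t$.

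\begin{proof}
Fix a vertex $x$ and put $s=q-1\geq m^2$. Let $Y$ be the graph on $N(x)$ formed by the edges between different lines through $x$, and let $B$ be its adjacency matrix. If $f\colon N(x)\to\mathbb R$ sums to zero on each of these lines, then
\[0\leq\Bigl\|\sum_y f(y)\hat y\Bigr\|^2=\Delta_0\left(\|f\|^2+\beta f^TBf\right),\qquad\text{so}\qquad f^TBf\geq-\tfrac54\|f\|^2.\]

Between two of the lines, $Y$ is a regular bipartite graph of degree $r=\psi_1-1<m$. Its $s\times s$ biadjacency matrix has singular value $r$ on the constant vectors, and the squares of the other $s-1$ singular values add up to $r(s-r)$. If $r\geq 2$, then $s\geq 9$, and one of these squares is at least $2(s-2)/(s-1)\geq 7/4>(5/4)^2$. The corresponding pair of singular vectors, with one sign reversed, contradicts the bound on $f^TBf$. So $r=1$.

On functions that are constant on each line, $B$ now has eigenvalues $m-1$ and $-1$. Thus all eigenvalues of $Y$ exceed $-\sqrt2$, and $Y$ has no induced path on three vertices. So $Y$ is a disjoint union of $m$-cliques, and the neighborhood graph of $x$ is $K_m\,\square\,K_s$.

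Consequently, the $\mu=2\tau_2$ common neighbors of vertices $y,z$ at distance $2$ induce a $2$-regular triangle-free graph. If $\mu>4$, three of them, $a$, $b$ and $c$, are pairwise non-adjacent. Then
\[\|3(\hat y+\hat z)-2(\hat a+\hat b+\hat c)\|^2=\Delta_0(30-42\beta)<0,\]
which is absurd. So $\mu\leq 4$. Since $s>m$, the quoted theorem shows that $X$ is $J(m+s,m)$, and $m=d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Babai-annals} L.~Babai, On the order of uniprimitive permutation groups, \emph{Ann. of Math.} 113 (1981), 553--568.

\bibitem{Babai-srg} L.~Babai, On the automorphism groups of strongly regular graphs I, \emph{Proc. ITCS 2014}, 359--368.

\bibitem{BS} L.~Babai, M.~Szegedy, Local expansion of symmetrical graphs, \emph{Combin. Probab. Comput.} 1 (1992), 1--11.

\bibitem{Bang} S.~Bang, Diameter bounds for geometric distance-regular graphs, \emph{Discrete Math.} 341 (2018), 253--260.

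\bibitem{BHK} S.~Bang, A.~Hiraki, J.~H.~Koolen, Delsarte clique graphs, \emph{European J. Combin.} 28 (2007), 501--516.

\bibitem{BL} R.~C.~Bose, R.~Laskar, A characterization of tetrahedral graphs, \emph{J. Combin. Theory} 3 (1967), 366--385.

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{CL} K.~Chen, S.~Liu, Diameter bounds for distance-regular graphs via long-scale Ollivier Ricci curvature, preprint, 2024.

\bibitem{DKT} E.~R.~van Dam, J.~H.~Koolen, H.~Tanaka, Distance-regular graphs, \emph{Electron. J. Combin.} (2016), DS22.

\bibitem{Djokovic} D.~\v{Z}.~Djokovi\'c, Distance-preserving subgraphs of hypercubes, \emph{J. Combin. Theory Ser. B} 14 (1973), 263--267.

\bibitem{Godsil} C.~D.~Godsil, Geometric distance-regular covers, \emph{New Zealand J. Math.} 22 (1993), 31--38.

\bibitem{Kivva} B.~Kivva, A characterization of Johnson and Hamming graphs and proof of Babai's conjecture, arXiv:1912.11427.

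\bibitem{Kivva-gap} B.~Kivva, On the spectral gap and the automorphism group of distance-regular graphs, arXiv:1912.10571.

\bibitem{KB} J.~H.~Koolen, S.~Bang, On distance-regular graphs with smallest eigenvalue at least $-m$, \emph{J. Combin. Theory Ser. B} 100 (2010), 573--584.

\bibitem{KP} J.~H.~Koolen, J.~Park, Distance-regular graphs with $a_1$ or $c_2$ at least half the valency, \emph{J. Combin. Theory Ser. A} 119 (2012), 546--555.

\bibitem{LK} C.~Lv, J.~H.~Koolen, On the characterization of geometric distance-regular graphs, arXiv:2601.10330.

\bibitem{Metsch} K.~Metsch, On a characterization of bilinear forms graphs, \emph{European J. Combin.} 20 (1999), 293--306.

\bibitem{PS} L.~Pyber, S.~V.~Skresanov, On the automorphism group of a distance-regular graph, arXiv:2312.00383.

\end{thebibliography}

\end{document}
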